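\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\umu}{{\underline\mu}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of non-local ABP estimates]
{A short proof of the Aleksandrov-Bakelman-Pucci type estimate for non-local
Schr\"odinger equations with exterior conditions}
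\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the Aleksandrov-Bakelman-Pucci type estimate of Biswas
and L\H{o}rinczi for the operators $\Psi(-\Delta)+V$, where $\Psi$ is a Bernstein
function. The sub-solution inequality is used at a single time, chosen so that half of
the supremum can be absorbed. This needs only the maximum of the Gaussian kernel and
Markov's inequality for the subordinator. The constant is explicit and involves the
measure of the domain in place of its diameter. The same idea gives the parabolic
estimate, the refined elliptic estimate, and the refined maximum principle.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

An Aleksandrov-Bakelman-Pucci (ABP) estimate bounds a sub-solution by its boundary data
and an integral norm of the source term. For non-local operators, estimates in this
spirit start with Caffarelli and Silvestre \cite{CS} and Guillen and Schwab \cite{GS},
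whose bounds involve the supremum of the source. For the fractional Laplacian, a bound
by an $L^p$ norm alone can be read off the Riesz kernel \cite[Prop.~1.4]{RS}. The recent
counterexamples of Jiang and Xu \cite{JX} and Foondun \cite{F} show that such bounds
require some structure of the operator beyond size conditions on its kernel.

Biswas and L\H{o}rinczi \cite{BL} obtained $L^p$ bounds for the non-local Schr\"odinger
operators
$$
H^{\cD,V}=\Psi(-\Delta)+V
$$
on a bounded domain $\cD\subset\Rd$. Their elliptic ABP estimate \cite[Th.~3.1]{BL} is
the subject of this paper. Let $\Psi$ be a strictly increasing Bernstein function which
vanishes at zero and has weak lower scaling of index $\umu$, let $V\geq0$, and let
$p>\frac{d}{2\umu}$, with conjugate exponent $p'<\infty$. The estimate says that bounded
weak sub-solutions of $H^{\cD,V}\varphi\leq f$ obey
\begin{equation}\label{BLest}
\sup_{\cD}\varphi^+\leq\sup_{\cD^c}\varphi^+
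+C\left(1+\frac{1}{\Psi([\diam\cD]^{-2})^{k/p'}}\right)\norm{f}_{p,\cD},
\qquad k=\lceil p'\rceil+1,
\end{equation}
where $C=C(p,d,\Psi)$. The same authors later proved a time-fractional analogue
\cite{BLtime}, and derived from \eqref{BLest} a version for viscosity sub-solutions
\cite[Th.~3.1]{BLhopf}.

The only proof of \eqref{BLest} in this generality that we know of is the original one.
It lets time tend to infinity in the sub-solution inequality, and then estimates the
Green potential $\ex^x[\int_0^{\tau_\cD}\abs{f(X_s)}\,\D s]$, where $X$ is the
subordinate Brownian motion associated with $\Psi$ and $\tau_\cD$ is its exit time from
$\cD$. Small times are handled by a heat kernel bound of Bogdan, Grzywny and Ryznar
\cite[Prop.~19]{BGR}. Large times are handled by Fourier inversion and the higher
moments of $\tau_\cD$, which the Markov property reduces to a known bound on the mean
exit time.

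We do not pass to this limit. At time $t=3/\Psi(\abs{\cD}^{-2/d})$ the free process is
in $\cD$ with probability at most $\frac12$. Therefore the excess $M$ of $\varphi^+$
over its exterior supremum satisfies
$$
M\leq\frac M2+\sup_x\int_0^t\ex^x\abs{f(X_s)}\,\D s .
$$
Both the probability and the integral are estimated by conditioning on the subordinator,
which makes $X_s$ Gaussian. Thus the proof uses no heat kernel estimate for $X$, no
Fourier analysis, no moment of the exit time, and not even the Markov property. It also
gives more than \eqref{BLest}: the exponent $k/p'$ drops to $1$, the diameter is
replaced by $\abs{\cD}^{1/d}$, and $\cD$ can be any open set of finite measure.

The ingredients have precedents, and our contribution is to combine them. Absorbing a
fraction of the supremum is how Cabr\'e \cite{C} replaced the diameter by the measure in
the second order ABP estimate; there the fraction comes from the boundary weak Harnack
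inequality. Comparing the survival probability with $\Prob^x(X_t\in\cD)$ is the
classical way to bound Brownian exit times by the volume \cite[Th.~1.17]{CZ}. The
Feynman-Kac formula is used at a maximum point and a well-chosen time in
\cite{RSt,BLext} to locate extrema of eigenfunctions. Finally, \eqref{clock} below is the
standard upper bound for the renewal function of a subordinator \cite[Ch.~III]{B}.

Section~2 fixes the setting and records two elementary inequalities. In Section~3 we
prove the elliptic estimate (Theorem~\ref{Tell}), which contains \eqref{BLest}, and then
the parabolic estimate (Theorem~\ref{Tpar}). In Section~4 we apply the same idea to
potentials of arbitrary sign, and recover the refined ABP estimate (Theorem~\ref{Tref})
and the refined maximum principle (Theorem~\ref{Tmax}) of \cite{BL}. The other results
of \cite{BL}, such as the anti-maximum principles and Liouville theorems, are not
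considered here.

\section{\textbf{Non-local Schr\"odinger operators}}

Let $\cB_0$ be the class of Bernstein functions with $\Psi(0+)=0$. These are exactly the
Laplace exponents of subordinators \cite{SSV}: to each $\Psi\in\cB_0$ corresponds a
non-decreasing L\'evy process $(S_t)_{t\geq0}$ with
$$
\ex[e^{-uS_t}]=e^{-t\Psi(u)},\qquad t,u>0 .
$$
Every $\Psi\in\cB_0$ is non-decreasing and concave, and so it is positive on
$(0,\infty)$ unless it vanishes identically. Let $(B_r)_{r\geq0}$ be a Brownian motion
in $\Rd$, independent of $S$, which starts at $x$ under $\Prob^x$ and has transition
density $p_r(y)=(4\pi r)^{-d/2}e^{-\abs{y}^2/4r}$. The process $X_t=B_{S_t}$ has
right-continuous paths and generator $-\Psi(-\Delta)$. The operator $H^{\cD,V}$ will
enter only through this process, see Definition~\ref{Dsub}. All functions are taken to
be Borel measurable. We write $\norm{\cdot}_{p,A}$ for the norm of $L^p(A)$, omitting
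$A$ when $A=\Rd$.

The hypothesis on $\Psi$ in \cite[Th.~3.1]{BL} is the following.

\begin{assumption}\label{WLSC}
$\Psi\in\cB_0$ is strictly increasing, and there are $\umu>0$, $\underline c\in(0,1]$,
$\underline\theta\geq0$ such that
$\Psi(\gamma u)\geq\underline c\,\gamma^{\umu}\Psi(u)$ for all $u>\underline\theta$ and
$\gamma\geq1$.
\end{assumption}

We need only one consequence of it. With $u_0=1+\underline\theta$, concavity gives
$u_0\Psi(u)\geq\Psi(uu_0)\geq\underline c\,u^{\umu}\Psi(u_0)$ for $u\geq1$. Hence, for
some $c_0=c_0(\Psi)>0$,
\begin{equation}\label{growth}
\Psi(u)\geq c_0u^{\umu},\qquad u\geq1 .
\end{equation}

The next lemma contains all the estimates on the process from which we start.

\begin{lemma}\label{Lbasic}
Let $\Psi\in\cB_0$ be unbounded. For $s,u>0$, $x\in\Rd$, $1\leq p<\infty$ and $g\geq0$,
\begin{align}
\Prob(S_s\leq1/u)&\leq e^{1-s\Psi(u)},\label{markov}\\
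\ex^x[g(X_s)\mid S_s]&\leq(4\pi S_s)^{-\frac{d}{2p}}\norm{g}_p .\label{gauss}
\end{align}
\end{lemma}

\begin{proof}
The first bound is Markov's inequality for $e^{-uS_s}$. Letting $u\to\infty$ in it shows
that $S_s>0$ almost surely. Given $S_s=r$, the variable $X_s$ has the density
$p_r(\cdot-x)\leq(4\pi r)^{-d/2}$. Thus
$\ex^x[g(X_s)^p\mid S_s]\leq(4\pi S_s)^{-d/2}\norm{g}_p^p$, and Jensen's inequality
gives the second bound.
\end{proof}

\section{\textbf{Aleksandrov-Bakelman-Pucci estimates}}

\subsection{The elliptic estimate}

Throughout this section $\cD\subset\Rd$ is a non-empty open set of finite Lebesgue
measure $\abs{\cD}$, with no condition on its boundary. Put
$$
\tau_\cD=\inf\{t>0:\,X_t\notin\cD\},\qquad
u_\cD=\abs{\cD}^{-2/d},\qquad t_\cD=\frac{3}{\Psi(u_\cD)} .
$$
By right-continuity, $X_{\tau_\cD}\in\cD^c$ whenever $\tau_\cD<\infty$. Source terms are
extended by zero outside their domain. Sub-solutions are understood as in
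\cite[Def.~3.1]{BL}.

\begin{definition}\label{Dsub}
We call a continuous function $\varphi$ on $\Rd$ a \emph{weak sub-solution} of
$H^{\cD,V}\varphi\leq f$ if
\begin{equation}\label{sub}
\varphi(x)\leq\ex^x\Big[e^{-\int_0^{t\wedge\tau_\cD}V(X_s)\,\D s}
\varphi(X_{t\wedge\tau_\cD})\Big]
+\ex^x\Big[\int_0^{t\wedge\tau_\cD}e^{-\int_0^sV(X_r)\,\D r}f(X_s)\,\D s\Big]
\end{equation}
for all $x\in\cD$ and $t>0$.
\end{definition}

\begin{theorem}[\textbf{Elliptic ABP estimate}]\label{Tell}
Let Assumption~\ref{WLSC} hold, let $1\leq p<\infty$, and suppose that
$a:=\frac{d}{2p}<\umu$. If $V\geq0$, $f\in L^p(\cD)$, and $\varphi$ is a bounded weak
sub-solution of $H^{\cD,V}\varphi\leq f$, then
\begin{equation}\label{main}
\sup_\cD\varphi^+\leq\sup_{\cD^c}\varphi^++6K\norm{f}_{p,\cD},
\end{equation}
where
\begin{equation}\label{K}
K:=\int_0^\infty\frac{a\,u^{a-1}}{\Psi(u\vee u_\cD)}\,\D u
\;\leq\;\frac{1}{\Psi(\abs{\cD}^{-2/d})}+\frac{a}{c_0(\umu-a)} .
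\end{equation}
In particular, \eqref{BLest} holds when $\cD$ is bounded and $p>1$.
\end{theorem}

\begin{proof}
We first bound the probability of being in $\cD$ at time $t_\cD$. Apply \eqref{markov}
to the event $\{S_{t_\cD}\leq1/u_\cD\}$, and on its complement apply \eqref{gauss} with
$g=\Ind_\cD$ and exponent $1$. For every $x$ this gives
\begin{equation}\label{half}
\Prob^x(X_{t_\cD}\in\cD)\leq e^{-2}+\Big(\frac{u_\cD}{4\pi}\Big)^{d/2}\abs{\cD}
=e^{-2}+(4\pi)^{-d/2}\leq\frac16+\frac13=\frac12 .
\end{equation}

Next we bound the source term. Since $r^{-a}=\int_0^{1/r}a\,u^{a-1}\,\D u$, taking
expectations in \eqref{gauss} yields
\begin{equation}\label{layer}
\ex^x[g(X_s)]\leq\norm{g}_p\,\ex[S_s^{-a}]
=\norm{g}_p\int_0^\infty\Prob(S_s\leq1/u)\,a\,u^{a-1}\,\D u,\qquad g\geq0 .
\end{equation}
By \eqref{markov} and $e<3$,
\begin{equation}\label{clock}
\int_0^t\Prob(S_s\leq1/u)\,\D s\leq t\wedge\frac{3}{\Psi(u)},
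\end{equation}
and for $t=t_\cD$ the right hand side is $3/\Psi(u\vee u_\cD)$. Hence, by Tonelli's
theorem,
\begin{equation}\label{source}
\int_0^{t_\cD}\ex^x\abs{f(X_s)}\,\D s\leq3K\norm{f}_{p,\cD}.
\end{equation}

Now let $m=\sup_{\cD^c}\varphi^+$ and $M=\sup_{\Rd}\varphi^+-m\in[0,\infty)$. We have
$\varphi^+(X_{t\wedge\tau_\cD})\leq m+M\Ind_\cD(X_t)$, because $X_{\tau_\cD}\in\cD^c$ if
$\tau_\cD\leq t$, and $X_t\in\cD$ otherwise. As $V\geq0$, inequality \eqref{sub} at
$t=t_\cD$, together with \eqref{half} and \eqref{source}, gives
$$
\varphi(x)\leq m+\frac M2+3K\norm{f}_{p,\cD},\qquad x\in\cD .
$$
The right hand side is at least $m$, so it bounds $\varphi^+$ on all of $\Rd$. Thus
$M\leq\frac M2+3K\norm{f}_{p,\cD}$, which proves \eqref{main}.

For the inequality in \eqref{K}, bound the denominator from below by $\Psi(u_\cD)$ when
$u\leq1$, and by $c_0u^{\umu}$ when $u>1$. Finally, a bounded set $\cD$ lies in a cube
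of side $\diam\cD$. Since $k/p'\geq1$, it follows that
$$
\frac{1}{\Psi(\abs{\cD}^{-2/d})}\leq\frac{1}{\Psi([\diam\cD]^{-2})}
\leq1+\frac{1}{\Psi([\diam\cD]^{-2})^{k/p'}},
$$
and we obtain \eqref{BLest} with $C=6+\frac{6a}{c_0(\umu-a)}$.
\end{proof}

\begin{remark}
The proof of \eqref{main} applies to every unbounded $\Psi\in\cB_0$ for which $K$ is
finite, without any scaling condition. For $p=\infty$ the bound \eqref{source} is trivial
with $K=1/\Psi(u_\cD)$, so \eqref{main} and \eqref{BLest} hold in this case too.
\end{remark}

\begin{remark}
For $\Psi(u)=u^{\alpha/2}$ with $0<\alpha\leq2$ and $\alpha p>d$, one finds
$K=\frac{\alpha p}{\alpha p-d}\,\abs{\cD}^{\frac\alpha d-\frac1p}$. This is the power of
$\abs{\cD}$ dictated by dilations.
\end{remark}

\subsection{The parabolic estimate}

Let $Q_T=[0,T)\times\cD$, and allow $V$ and $f$ to depend on time. As in
\cite[Def.~3.1]{BL}, a continuous function $\varphi$ on $[0,T]\times\Rd$ is a weak
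sub-solution of $-\partial_t\varphi+H^{\cD,V}\varphi\leq f$ if, for all $(t,x)\in Q_T$
and with $\sigma=(T-t)\wedge\tau_\cD$,
\begin{equation}\label{psub}
\varphi(t,x)\leq\ex^x\Big[e^{-\int_0^\sigma V(t+s,X_s)\,\D s}
\varphi(t+\sigma,X_\sigma)\Big]
+\ex^x\Big[\int_0^\sigma e^{-\int_0^sV(t+r,X_r)\,\D r}f(t+s,X_s)\,\D s\Big].
\end{equation}
Here the time horizon is prescribed. We therefore apply the absorption to the potential
of $\abs{f}$, at the cost of one use of the Markov property.

\begin{theorem}[\textbf{Parabolic ABP estimate}]\label{Tpar}
Let Assumption~\ref{WLSC} hold and $1+\frac{d}{2\umu}<p<\infty$. If $V\geq0$,
$f\in L^p(Q_T)$, and $\varphi$ is a bounded weak sub-solution of
$-\partial_t\varphi+H^{\cD,V}\varphi\leq f$, then, with $C=C(p,d,\Psi)$,
$$
\sup_{Q_T}\varphi^+\leq
\Big(\sup_{[0,T)\times\cD^c}\varphi^+\vee\sup_{\{T\}\times\cD}\varphi^+\Big)
+C\left(1+\frac{1}{\Psi(\abs{\cD}^{-2/d})^{1/p'}}\right)\norm{f}_{p,Q_T}.
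$$
\end{theorem}

\begin{proof}
The point $(t+\sigma,X_\sigma)$ lies in $[0,T]\times\cD^c$ or in $\{T\}\times\cD$. By
continuity of $\varphi$, the first expectation in \eqref{psub} is thus at most the first
term of the asserted bound. To treat the second expectation, let $g=\abs{f}\wedge n$ and
$$
w(t,x)=\ex^x\Big[\int_0^{\tau_\cD}g(t+s,X_s)\,\D s\Big],\qquad t\geq0,\ x\in\cD .
$$
Then $M:=\sup w\leq nT$. The Markov property at time $t_\cD$ and \eqref{half} give
$$
w(t,x)\leq\frac M2+\int_0^{t_\cD}\ex^x[g(t+s,X_s)]\,\D s .
$$
By H\"older's inequality and \eqref{clock}, as probabilities do not exceed $1$,
$$
\int_0^{t_\cD}\norm{g(t+s,\cdot)}_p\,\Prob(S_s\leq1/u)\,\D s
\leq\norm{f}_{p,Q_T}\Big(\frac{3}{\Psi(u\vee u_\cD)}\Big)^{1/p'} .
$$
Combining these bounds with \eqref{layer}, where again $a=\frac{d}{2p}$, we get
$$
M\leq6\norm{f}_{p,Q_T}\int_0^\infty\frac{a\,u^{a-1}\,\D u}{\Psi(u\vee u_\cD)^{1/p'}}
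\leq6\norm{f}_{p,Q_T}\left(\frac{1}{\Psi(u_\cD)^{1/p'}}
+\int_1^\infty\frac{a\,u^{a-1}\,\D u}{(c_0u^{\umu})^{1/p'}}\right).
$$
The last integral is finite because $p-1>\frac{d}{2\umu}$ means $a<\umu/p'$. It remains
to let $n\to\infty$ by monotone convergence.
\end{proof}

Since $\abs{\cD}\leq(\diam\cD)^d$ and $y\leq1+y^2$, this contains \cite[Th.~3.2]{BL},
where the factor is $1+\Psi([\diam\cD]^{-2})^{-2/p'}$.

\section{\textbf{Maximum principles for potentials of arbitrary sign}}

From now on $\cD$ is bounded and open, and $V$ is bounded. We assume the
Hartman-Wintner condition
\begin{equation}\label{HW}
\lim_{u\to\infty}\frac{\Psi(u)}{\log u}=\infty,
\end{equation}
which is weaker than \eqref{growth}. By the Markov property the operators
$$
T_tg(x)=\ex^x\Big[e^{-\int_0^tV(X_s)\,\D s}g(X_t)\Ind_{\{t<\tau_\cD\}}\Big],
\qquad x\in\cD,
$$
form a semigroup. Put $\lambda^*=-\lim_{t\to\infty}\frac1t\log\norm{T_t}$, with the
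operator norm of $L^2(\cD)$. This number is the principal eigenvalue of $H^{\cD,V}$,
since the $T_t$ are self-adjoint and compact \cite[Lem.~3.1]{BLext}, but we use only its
definition. The following lemma takes the place of \eqref{half}.

\begin{lemma}\label{Lhalf}
If \eqref{HW} holds and $\lambda^*>0$, then $\sup_\cD T_t1\leq\frac12$ for some $t>0$.
\end{lemma}

\begin{proof}
Inequality \eqref{layer} holds for every unbounded $\Psi$ and every $p\in[1,\infty)$.
Taking $p=2$, $s=1$ and using \eqref{markov}, we have
$\sup_\cD T_1g\leq\kappa\norm{g}_{2,\cD}$ for $g\geq0$, where
$$
\kappa=e^{\norm{V}_\infty}\int_0^\infty e^{1-\Psi(u)}\,\frac d4\,u^{\frac d4-1}\,\D u
$$
is finite by \eqref{HW}. Hence
$\sup_\cD T_{t+1}1\leq\kappa\norm{T_t}\,\abs{\cD}^{1/2}\to0$ as $t\to\infty$.
\end{proof}

\begin{theorem}[\textbf{Refined elliptic ABP estimate}]\label{Tref}
Let Assumption~\ref{WLSC} hold, $\lambda^*>0$, $1\leq p<\infty$ and
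$p>\frac{d}{2\umu}$. There is $C=C(p,d,\Psi,\cD,V)$ such that every bounded weak
sub-solution of $H^{\cD,V}\varphi\leq f$ with $f\in L^p(\cD)$ and $\varphi\leq0$ in
$\cD^c$ satisfies $\sup_\cD\varphi^+\leq C\norm{f}_{p,\cD}$.
\end{theorem}

\begin{proof}
Let $M=\sup_\cD\varphi^+$ and $a=\frac{d}{2p}$, and take $t$ from Lemma~\ref{Lhalf}. By
\eqref{sub}, \eqref{layer} and \eqref{clock},
$$
M\leq\frac M2+e^{t\norm{V}_\infty}\norm{f}_{p,\cD}
\int_0^\infty\Big(t\wedge\frac{3}{\Psi(u)}\Big)a\,u^{a-1}\,\D u ,
$$
and the integral is finite by \eqref{growth}.
\end{proof}

In \cite[Th.~4.7]{BL} this is shown under a regularity assumption on $\cD$, and with $p$
replaced by the larger exponent $\frac{\varrho p}{\varrho-1}$, where the admissible range
of $\varrho>1$ depends on $V$.

\begin{theorem}[\textbf{Refined maximum principle}]\label{Tmax}
Let \eqref{HW} hold, let $\cD$ be connected, and suppose that $\lambda^*>0$. Let $w$ be
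continuous on $\Rd$, vanish in $\cD^c$, and satisfy $T_tw\leq w$ in $\cD$ for all $t>0$.
Then either $w\equiv0$, or $w>0$ in $\cD$.
\end{theorem}

\begin{proof}
With $t$ from Lemma~\ref{Lhalf} we have $-w\leq T_t(-w)\leq\frac12\sup_\cD w^-$ in
$\cD$, and hence $w\geq0$. For strict positivity we compare $X$ with subordinate killed
Brownian motion, as in \cite{SV}. Let $\zeta$ be the exit time of $B$ from $\cD$. Since
$S$ is non-decreasing and right-continuous, $S_1<\zeta$ implies $\tau_\cD>1$. Therefore
$$
w(x)\geq T_1w(x)\geq e^{-\norm{V}_\infty}\ex^x\big[w(B_{S_1})\Ind_{\{S_1<\zeta\}}\big]
=e^{-\norm{V}_\infty}\ex\Big[\int_\cD p^\cD_{S_1}(x,y)w(y)\,\D y\Big],
$$
where $p_r^\cD$ is the Dirichlet heat kernel of the Laplacian. For connected $\cD$ and
$r>0$ this kernel is strictly positive on $\cD\times\cD$ \cite[Th.~2.4]{CZ}. As $S_1>0$
almost surely, $w(x)>0$ for every $x\in\cD$ unless $w\equiv0$.
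\end{proof}

Applied to the difference of a super-solution and a sub-solution, this gives
\cite[Th.~4.2]{BL}, without the assumptions on the boundary made there.

\end{document}
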